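\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Cr}{\mathit{Cr}}

\title{Exact Bounds on the Asymptotic Descriptive Complexity of Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a connected graph $F$ with $\ell$ vertices, let $W'(F)$ and $D'(F)$ be the number of variables and the quantifier depth needed to say in first-order logic that a sufficiently large connected graph contains $F$. We determine $W'(F)$ for every $F$. We determine $D'(F)$ for every $F$ outside one family of caterpillars, where an uncertainty of 1 remains. It follows that, for each $\ell\ge8$, the smallest values of $D'(F)$ and $W'(F)$ are exactly $\fl{2\ell/3}$ and $\fl{2\ell/3}-1$. It also follows that $D'(F)\le W'(F)+2$, which answers a question of Verbitsky and Zhukovskii. The constant 2 is best possible.
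\end{abstract}

\section{Introduction}

We speak about graphs in the first-order language with adjacency $\sim$ and equality. Fix a connected pattern graph $F$ with $\ell$ vertices. Saying that a host graph has a subgraph isomorphic to $F$ takes $\ell$ variables, as the hosts $K_\ell$ and $K_{\ell-1}$ show. Verbitsky and Zhukovskii \cite{VZ16} discovered that fewer may suffice if the sentence only has to be correct on sufficiently large connected hosts. Let $D'(F)$ and $W'(F)$ be the least quantifier depth and the least number of variables of such a sentence. Then $W'(F)\le D'(F)\le\ell$. The main theorem of \cite{VZ} states that
\[
D'(F)\le\tfrac23\ell+1\ \text{ for infinitely many }F,\qquad W'(F)>\tfrac23\ell-2\ \text{ for all }F.
\]
The same paper finds both parameters for paths and stars, and locates them within three consecutive integers for the sparkler graphs $S_{q,p}$. It asks whether $D'(F)\le W'(F)+O(1)$ for all $F$, having shown that $D'(F)<\frac32W'(F)+3$. The other related work known to us concerns ordered hosts \cite{GMZ}, highly connected hosts \cite{VDZN}, and induced subgraphs \cite{VZind}.

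We replace these estimates with formulas. For sparklers,
\begin{equation}\label{eq:spa}
D'(S_{q,p})=W'(S_{q,p})+1=\max\left(p+1,\ q+1,\ q-1+\fl{p/2}\right).
\end{equation}
For all other patterns with $\ell\ge4$, the answer depends on a number $c(F)$ that can be read off the pendant trees of $F$:
\begin{equation}\label{eq:gen}
W'(F)=\ell-c(F)-1\quad\text{and}\quad D'(F)=\ell-c(F),
\end{equation}
with two kinds of deviations, both described in Section \ref{ss:graphs}. For the \emph{exceptional} patterns, the width is $\ell-c(F)$. For the \emph{critical} patterns, which are certain caterpillars with two branching vertices, the depth is $\ell-c(F)$ or $\ell-c(F)+1$. We show that the larger value occurs, but we do not decide between the two for every critical pattern.

These formulas have two consequences. First, over all patterns with $\ell\ge8$ vertices,
\[
\min D'(F)=\fl{2\ell/3}\quad\text{and}\quad\min W'(F)=\fl{2\ell/3}-1.
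\]
Thus the lower bound of \cite{VZ} on the width is attained for every such $\ell$. Second,
\[
D'(F)\le W'(F)+2\quad\text{for every }F,
\]
and equality holds for some tree of each order $\ell\ge14$.

\paragraph{\it Relation to earlier methods.}
We take several ideas from \cite{VZ}: lower bounds from cliques with an attached tree, the comparison of the neighborhoods of a star center and of Duplicator's reply to it, and the reuse of a pebble in the width bound for stars. The neighborhoods are compared there by a theorem of Pikhurko, Veith, and Verbitsky \cite{PVV}. Our Lemma \ref{lem:count} is a variant of that theorem with a weaker conclusion, a sharper threshold, and a short proof. We use it to show that, for any pattern, Duplicator can beat \eqref{eq:gen} only if some neighborhood contains a very large independent set. Most of the work goes into analyzing that situation.

\paragraph{Organization of the paper.}
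Section \ref{s:prel} collects definitions and tools. Section \ref{s:red} gives the reduction to independent sets. Sparklers are treated in Section \ref{s:spa} and the other patterns in Section \ref{s:other}. Section \ref{s:gen} derives the two consequences, and Section \ref{s:concl} states what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

From now on $F$ is connected and $\ell=v(F)\ge4$, where $v(\cdot)$ is the number of vertices. Subgraphs need not be induced. The length of a path is its number of edges. We write $N(v)$ for the set of neighbors of $v$, and $\overline N(v)$ for the set of its non-neighbors other than $v$. A set is \emph{homogeneous} if it is a clique or independent. Two vertices are \emph{twins} if their transposition is an automorphism. A vertex of degree 1 is \emph{pendant}, and its neighbor is a \emph{support}. Let $s(F)$ be the largest number of pendant vertices with a common support, and let $\tau(F)$ be the least size of a vertex cover.

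\subsection{Our toolkit}

We use the Ehrenfeucht--Fra\"\i ss\'e game \cite{Imm}, and write $G\equiv_kH$ if Duplicator survives $k$ rounds. To prove $D'(F)>k$, it suffices to find arbitrarily large connected graphs $G\equiv_kH$ of which only $G$ contains $F$. To prove $W'(F)>k$, we need Duplicator to survive forever with $k$ pebbles instead.

\begin{lemma}\label{lem:twin}
Let $T$ be a set of $t\ge2$ twins in $G$, and let $v\in T$. On $G$ and $G-v$, Duplicator survives forever with $t-1$ pebbles. If $T\cup\{w\}$ is homogeneous for some $w\notin T$, then $G\equiv_tG-v$.
\end{lemma}

\begin{proof}
Duplicator copies Spoiler's moves up to a permutation of $T$, as in \cite[Lemma 2.3]{VZ}. In the $t$-round game this fails only if all $t$ moves hit different twins. She then answers the last move with $w$.
\end{proof}

For upper bounds we pass to infinite graphs. A \emph{test pair} consists of graphs $G$ and $H$ such that $G$ contains $F$, while $H$ does not contain $F$ and has no finite component. For a fixed $k$, write $\bar a\simeq\bar b$ if the tuples $\bar a$ and $\bar b$, each taken from one of the two graphs, satisfy the same $k$-variable formulas. Vertices $a,b$ have the same \emph{type over} $\bar y$ if $\bar ya\simeq\bar yb$.

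\begin{lemma}\label{lem:test}
If $D'(F)>k$, there is a test pair with $G\equiv_kH$. If $W'(F)>k$, there is a test pair in which $G$ and $H$ satisfy the same $k$-variable sentences and the following holds: whenever $\bar a\simeq\bar b$ have length less than $k$, every extension $\bar aa$ has a counterpart $\bar bb\simeq\bar aa$.
\end{lemma}

\begin{proof}
There are finitely many inequivalent sentences of each depth. Hence, if $W'(F)>k$, then for every $n$ there are connected graphs $G_n$ and $H_n$ of order at least $n$ that agree on all $k$-variable sentences of depth at most $n$, with only $G_n$ containing $F$. Take their ultraproducts over a nonprincipal ultrafilter on $\mathbb N$. By \L o\'s's theorem, they form a test pair and agree on all $k$-variable sentences. They are $\aleph_1$-saturated \cite{CK}, which gives the extension property. For the depth, use sentences of depth $k$ in the same way.
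\end{proof}

Suppose that, for the next $r$ rounds, Duplicator answers moves in a finite set $A\subseteq V(H)$ by moves in $B\subseteq V(G)$ and vice versa. Then $H[A]\equiv_rG[B]$. We call $A$ \emph{deficient (for $r$ rounds)} if $|A|<|B|$. If a deficient set is split into parts that Duplicator respects, some part is deficient.

\begin{lemma}\label{lem:count}
Let $A\equiv_kB$, where $k\ge1$, $A$ is finite, and $v(A)<v(B)$. Then $v(A)\ge k$. If $v(A)\le2k-1$, then $B$ has a homogeneous $(k+1)$-set, and hence $A$ has a homogeneous $k$-set of the same kind.
\end{lemma}

\begin{proof}
If $v(A)<k$, Spoiler pebbles $v(A)+1$ vertices of $B$ and wins. We prove the second claim by induction, the case $k=1$ being trivial. If $k\ge2$ and $A$ is complete or empty, then so is $B$, and we are done. Otherwise $A$ has a \emph{mixed} vertex, that is, one that is neither universal nor isolated. If $k=2$, then $v(A)=3$ and $A$ also has a universal or an isolated vertex. So does $B$, and $v(B)\ge4$ gives a homogeneous triple.

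Let $k\ge3$, and suppose that $B$ has no homogeneous $(k+1)$-set. Let $v$ be mixed, and let $v'$ be Duplicator's reply to it. One of $N(v)$ and $\overline N(v)$ is deficient for $k-1$ rounds, and each has at most $2k-3$ vertices. Induction gives a homogeneous $k$-set in $N(v')$ or $\overline N(v')$, which $v'$ cannot extend. So one of the following holds:
\begin{itemize}
\item[(a)] $\overline N(v)$ is deficient and contains a $(k-1)$-clique, and $A$ has a $k$-clique;
\item[(b)] $N(v)$ is deficient and contains an independent $(k-1)$-set, and $A$ has an independent $k$-set.
\end{itemize}
If both options occur, $A$ is the union of a $k$-clique and an independent $k$-set with one common vertex. That vertex is mixed and satisfies neither option. So, taking complements if necessary, all mixed vertices satisfy (a).

Let $K$ be a $k$-clique in $A$, and let $K^*$ be the rest of $A$; thus $|K^*|\le k-1$. If all of $K$ were universal, a mixed vertex would have at most $k-2$ non-neighbors. So $K$ has non-universal vertices. Each of them is mixed, and hence has $K^*$ as its set of non-neighbors, with $K^*$ a $(k-1)$-clique. Take $v\in K^*$. It is mixed, and $\overline N(v)$ is the set of non-universal vertices of $K$. This is a deficient clique of size $k$ or $k-1$, so $\overline N(v')$ is a larger clique. If the size is $k-1$, then $A$ has a universal vertex, hence so does $B$, and we add it to $\overline N(v')$. In both cases $B$ has a $(k+1)$-clique, a contradiction.
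\end{proof}

\subsection{Useful graphs}\label{ss:graphs}

For $q\ge3$ and $p\ge1$, the \emph{sparkler} $S_{q,p}$ has a center with $q-1$ pendant neighbors and a further path of length $p$, the \emph{tail}, starting at the center. It has $q+p$ vertices, and $S_{q,1}=K_{1,q}$. We call $F$ \emph{ordinary} if it is neither a path nor a sparkler.

The \emph{crown} $\Cr_k$ has vertices $u_1,\dots,u_k,v_1,\dots,v_k$ and edges $u_iv_j$ for $i\ne j$.

\begin{lemma}\label{lem:crown}
Let $F$ be a tree with a pendant vertex whose removal leaves both color classes of size at most $k$ and all degrees below $k$. Then every graph that contains $\Cr_k$ and has no finite component contains $F$.
\end{lemma}

\begin{proof}
Place the smaller tree in $K_{k,k}$. The unused edges contain a perfect matching. Indeed, otherwise Hall's theorem gives a $K_{i,j}$ with $i,j\ge1$ and $i+j=k+1$ in the tree, and hence a cycle or a vertex of degree $k$. So the smaller tree embeds in $\Cr_k$. The crown is vertex-transitive and one of its vertices has an outside neighbor, which can host the removed vertex.
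\end{proof}

A \emph{pendant broom of length $j\ge0$} in $F$ is a path $b_0\dots b_j$ together with a nonempty set of further neighbors of $b_j$, the \emph{bristles}, such that all edges of $F$ at $b_1,\dots,b_j$ and at the bristles belong to the broom. Its \emph{base} is $b_0$. With one bristle, it is a \emph{pendant path} of length $j+1$. We list a pendant path as $f_1f_2\dots$, starting at its pendant end.

Define $c(F)$ to be the largest $c$ such that
\begin{itemize}
\item $F$ has a pendant path of length $c$, and
\item for each $j$ with $0\le j\le c-2$, $F$ has a pendant broom of length $j$ with at least $c-j$ bristles.
\end{itemize}
Set $c(F)=0$ if $F$ has no pendant vertex. We write $c=c(F)$ and $s=s(F)$. Always $c\le s$. For $S_{q,p}$ with $p\ge2$, we have $s=q-1$ and $c=\min(s,p)$.

Call a graph \emph{plain} if
\begin{itemize}
\item[(i)] it has at most one support, or
\item[(ii)] it has an edge that meets all other edges and lies in at least two triangles.
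\end{itemize}
An ordinary $F$ is \emph{exceptional} if it is plain, or if $s\ge2$ and $F$ arises from a plain graph by subdividing a pendant edge once. In the first case $c\le1$, and in the second $c=2$. An ordinary $F$ is \emph{critical} if $\tau(F)=c$.

\begin{lemma}\label{lem:str}
Let $F$ be ordinary. Then $\tau(F)\ge c$ and $\ell\ge3c$. Moreover, $\ell\ge2c+3$ unless $F$ is a triangle with a pendant edge.

If $F$ is critical, then $c\ge3$, and $F$ is a path $f_1\dots f_m$ with additional pendant vertices at two \emph{hubs} $x_1=f_{m-1}$ and $x_2=f_h$. Either $m=2c$ and $h=c+1$, or $m=2c+1$ and $h\in\{c+1,c+2\}$ is even. The numbers $s_i$ of pendant neighbors of $x_i$ satisfy $s_1\ge2$, $s_2\ge1$, and $\max(s_1,s_2)\ge c$. Every minimum vertex cover lies on the path and contains both hubs.
\end{lemma}

\begin{proof}
For $c\le1$ the claims are immediate, since $F$ is not a star. Let $c=2$, and let $x$ have two pendant neighbors. As $F$ is not a sparkler, some edge avoids $x$ and $f_2$. Hence $\tau(F)\ge3$ and $\ell\ge7$.

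Let $c\ge3$. Take a pendant path of length $c$, and a pendant broom of length $c-2$ with at least two bristles attached to $x_1$. Let $Q=f_1\dots f_m$ be a shortest path from $f_1$ to a bristle. As $F$ is not a sparkler, some $f_h$ with $h\le m-2$ has a neighbor off $Q$. Every such $h$ satisfies $c+1\le h\le m-c+1$. Hence $m\ge2c$ and $\tau(F)\ge c$. Some vertex has $c$ pendant neighbors. Either all of them are off $Q$, or this vertex is $x_1$ and $f_h$ supplies one more vertex off $Q$. So $\ell\ge3c$.

If $\tau(F)=c$, then $m\le2c+1$. Every minimum cover lies in $Q$ and contains all vertices of $Q$ with a neighbor off $Q$. For $m=2c+1$, it consists of the $f_i$ with even $i$. Thus $h$ is unique, and the description follows.
\end{proof}

\subsection{First bounds}

Let $K$ be a finite nonempty vertex set in a graph without finite components. An \emph{outlet} of $K$ is a path $w_0w_1\dots$, with $w_i$ at distance $i$ from $K$, that is infinite or ends in a vertex of infinite degree. An outlet exists by K\H onig's lemma. If its length is $j\le c-2$, we say that a pendant broom of length $j$ with at least $c-j$ bristles \emph{fits} it. A pendant path of length $c$ fits any longer outlet. A fitting broom can be laid along the outlet with its base at $w_0$ and its other vertices, at least $c$ in number, outside $K$.

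\begin{lemma}\label{lem:clique}
\textbf{1.} A graph that contains $K_{\ell-c}$ and has no finite component contains $F$.

\textbf{2.} If $F$ is ordinary, then $D'(F)\ge\ell-c$ and $W'(F)\ge\ell-c-1$.
\end{lemma}

\begin{proof}
\textbf{1.} Lay a fitting broom along an outlet of the clique, and put the rest of $F$ in the clique.

\textbf{2.} The definition of $c(F)$ fails for $c+1$. If $F$ has no pendant path of length $c+1$, attach a long path to $K_{\ell-c}$. Otherwise, for some $j\le c-1$, $F$ has no pendant broom of length $j$ with at least $c+1-j$ bristles; then attach a broom of length $j$ with many bristles. The resulting graph $G$ contains $F$ as in Part 1. Let $H$ be $G$ minus a clique vertex other than the point of attachment.

A copy of $F$ in $H$ would meet the clique, since $F$ is ordinary, and would have at least $c+1$ vertices outside it. These would form the missing path or broom. So $H$ is $F$-free. Apply Lemma \ref{lem:twin}, with $w$ the point of attachment.
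\end{proof}

\section{Reduction to independent sets}\label{s:red}

In this section $F$ is ordinary with $c\ge1$, or a sparkler with $p\ge2$. We consider a test pair $G,H$ and regard $F$ as a subgraph of $G$. Let $x$ be a vertex of $F$ with a set $L$ of $s$ pendant neighbors.

A \emph{root} is the image $y$ of $x$ under an embedding of $F-L$ in $H$. As $H$ is $F$-free, such an embedding extends to a copy $F'$ of $F$ minus $r\ge1$ vertices of $L$ that contains all of $N(y)$. In particular, $\deg y\le\ell-2$. If $I\subseteq N(y)$ is independent, then $V(F')\setminus I$ is a vertex cover of $F$, and so
\begin{equation}\label{eq:ind}
|I|\le\ell-r-\tau(F)\le\ell-1-\tau(F).
\end{equation}
For sparklers, put $a=\fl{p/2}$. The next lemma is an infinite analog of \cite[Lemmas 3.2 and 3.3]{VZ}.

\begin{lemma}\label{lem:z}
Let $F$ be a sparkler. A component of $H$ with a vertex of degree greater than $s$ has a vertex $z$ at which no path of length $p$ starts, and has no cycle longer than $p$. Every root $y$ has degree at most $\ell-3$, and independent subsets of $N(y)$ have at most $s+a-1$ vertices.
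\end{lemma}

\begin{proof}
An infinite outlet of a vertex of degree greater than $s$ would give a copy of $F$. So the outlet ends in a vertex $z$ of infinite degree. A path of length $p$ from $z$ would again give $F$, and a cycle longer than $p$ would give such a path.

The claims about $y$ are clear if $\deg y\le s$. Otherwise let $yy_1\dots y_p$ be the tail. Then $y\not\sim y_p$, so $N(y)$ consists of some of $y_1,\dots,y_{p-1}$ and at most $s-1$ other vertices.
\end{proof}

\subsection{The depth}

\begin{lemma}\label{lem:depth}
Let $G\equiv_dH$ with $d\ge\ell-c$, and let $y$ be Duplicator's reply to $x$. Then $y$ is a root, $\deg y<\deg x$, and $N(y)$ contains an independent $(d-1)$-set.
\end{lemma}

\begin{proof}
As $\ell-s\le d$, Spoiler could go on to pebble all of $F-L$. So $y$ is a root. In that position $x$ and $y$ have equally many pebbled neighbors, $x$ has at least $s$ others, and $y$ has fewer. Hence $N(y)$ is deficient for $d-1$ rounds after the first move. Since $\ell\ge2c+1$, we have $\deg y\le\ell-2\le2d-3$. By Lemma \ref{lem:count}, $N(y)$ has a homogeneous $(d-1)$-set. It is not a clique, by Lemma \ref{lem:clique}.
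\end{proof}

\subsection{The width}\label{ss:width}

Now let $F$ be non-exceptional, and put
\[
k=\begin{cases}\ell-c-1&\text{if $F$ is ordinary},\\ \max(p,\,s+1,\,s+a-1)&\text{if $F$ is a sparkler}.\end{cases}
\]
Then $k\ge3$ and $k\ge\ell-c-1$. By Lemmas \ref{lem:str} and \ref{lem:z}, every root has degree at most $2k-3$. We assume $W'(F)>k$ and take the test pair given by Lemma \ref{lem:test}.

\begin{lemma}\label{lem:noK}
$G$ does not contain $K_{k+1}$.
\end{lemma}

\begin{proof}
Suppose that $g_0,\dots,g_k$ is a clique in $G$, and let $(y_1,\dots,y_k)\simeq(g_1,\dots,g_k)$. Then $K=\{y_1,\dots,y_k\}$ is a clique in $H$. By Lemma \ref{lem:clique}, $k=\ell-c-1$ and $H$ has no $K_{k+1}$. If $F$ is a sparkler, this value of $k$ forces $p>s=c$.

We first find a $k$-clique, an outlet $w_0w_1\dots$ of it or of a superset, and an edge $vv'$, such that $w_0$ and $v$ are different clique vertices and $v'$ is outside both the clique and the outlet.

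Suppose that some $v'\notin K$ has $k-1$ neighbors in $K$. Take an outlet of $K\cup\{v'\}$. Exchanging $v'$ with its non-neighbor in $K$ if necessary, we may assume that the outlet starts in $K$. Let $v\in K-w_0$ be adjacent to $v'$.

Suppose that there is no such vertex. Then, when Spoiler moves the pebble from $g_i$ to $g_0$, Duplicator must stay at $y_i$. So $(y_i,y_j)\simeq(g_0,g_j)$ for all $i\ne j$, and all ordered pairs in $K$ have the same type. Some vertex outside $K$ is adjacent to one vertex of $K$ and not to another. Therefore, given an outlet of $K$ and $v\in K-w_0$, there is $v'\ne w_0$ with $v'\sim v$ and $v'\not\sim w_0$. It lies neither in $K$ nor on the outlet.

Let $B$ be a broom fitting the outlet. It now suffices to find a pendant vertex $e$ of $F$ such that neither $e$ nor its support is in $B$. Indeed, we then put $e$ at $v'$, its support at $v$, $B$ along the outlet, and the rest of $F$ in the clique.

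If $c=1$, then $e$ exists because $F$ is not plain. Let $c\ge2$, and let $f_1\dots f_{c+1}$ be a pendant path. If $B$ has length $j\le c-2$, take $e=f_1$; were $f_1$ or $f_2$ in $B$, then $F$ would be a sparkler with $p\le j+1<c$. Otherwise $B=f_1\dots f_{c+1}$. For a sparkler, take $e\in L$. For an ordinary $F$, the absence of $e$ means that $f_2$ and $f_{c+1}$ are the only supports. If $c=2$, this makes $F$ exceptional. If $c\ge3$, the broom of length 1 with at least two bristles has them at $f_{c+1}$, which makes $F$ a sparkler.
\end{proof}

Choose a pendant vertex $e$ of $F$ with support $x'\ne x$, taking $e=f_1$ if $c\ge2$. Let $R=V(F)\setminus(L\cup\{e\})$, so that $|R|\le k$. We may assume:
\begin{equation}\label{eq:star}
\text{if $|R|=k$, then $x$ has a neighbor in $R-x'$.}
\end{equation}
Indeed, for $c\ge2$ a failure would make $F$ a sparkler with $|R|=p=2$. For $c=1$, the equality $|R|=k$ means $s=1$. If \eqref{eq:star} then fails, we exchange $x$ and $x'$; it cannot fail for both, as $F\ne P_4$.

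\begin{lemma}\label{lem:root}
Every vertex $y\simeq x$ of $H$ is a root, and $\deg y<\deg x$.
\end{lemma}

\begin{proof}
Pebble $R$, with $x$ answered by $y$ and $x'$ by $y'$. Let $Y$ and $Y'$ be the sets of unpebbled neighbors of $y$ and $y'$.

If $Y'=\emptyset$, then $N(y')$ has at most $|R|-1$ vertices and is deficient for $k-1$ rounds. By Lemmas \ref{lem:count} and \ref{lem:noK}, $|R|=k$ and $R-x'$ is independent, contrary to \eqref{eq:star}. So $Y'\ne\emptyset$, and $y$ is a root.

Suppose that $\deg y\ge\deg x$. Then $|Y|\ge s$. As $H$ is $F$-free, $|Y|=s$ and $Y'\subseteq Y$. Hence $L$ is the set of all unpebbled neighbors of $x$, and $e\not\sim x$ in $G$. Now $N(y')\cap\overline N(y)$ is entirely pebbled, whereas $N(x')\cap\overline N(x)$ also contains $e$. Keeping only the pebbles on $y$ and $y'$, we see that the former set is deficient for $k-2$ rounds. But by \eqref{eq:star} it has at most $k-3$ vertices.
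\end{proof}

\begin{lemma}\label{lem:abc}
There is a root $y$ for which one of the following holds.
\begin{itemize}
\item[(A)] $H$ contains $\Cr_k$ with $u_k=y$, and $\{v_1,\dots,v_k\}$ is independent in $H$.
\item[(B)] $N(y)$ contains an independent $k$-set $I$ whose pairs $\{v,v'\}$ have distinct common neighbors $u_{vv'}\ne y$.
\item[(C)] $N(y)$ contains an independent $k$-set $I$ in which all ordered pairs of distinct vertices have the same type over $y$. Every vertex of $H$ has $0$, $1$, or $k$ neighbors in $I$, and this number, as well as membership in $I$, depends only on its type over $y$.
\end{itemize}
If (A) fails, then $F$ is critical, or $F$ is a sparkler and $k=s+a-1$.
\end{lemma}

\begin{proof}
Take any $y\simeq x$ in $H$, and split $N(x)$ and $N(y)$ by types over $x$ and $y$. Some class in $N(y)$ is deficient for $k-1$ rounds. Let $T'\subseteq N(x)$ be its counterpart. By Lemmas \ref{lem:count} and \ref{lem:noK}, $T'$ contains independent vertices $g_1,\dots,g_k$. Let $(v_1,\dots,v_k)\simeq(g_1,\dots,g_k)$ in $H$. For each $i$, let $u_i$ be the reply when the pebble on $g_i$ is moved to $x$. If the $u_i$ are distinct, we have (A).

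Otherwise redefine $y$ to be a repeated $u_i$. Then $I=\{v_1,\dots,v_k\}$ lies in the class $T\subseteq N(y)$ corresponding to $T'$. By \eqref{eq:ind} and Lemmas \ref{lem:str} and \ref{lem:z}, $F$ is critical or a sparkler with $k=s+a-1$, and $I$ is a largest independent subset of $N(y)$. In both cases $k\ge4$.

At most $k-3$ vertices of $N(y)$ are outside $I$, so $T$ is the deficient class. A vertex of $I$ has at most $k-3$ neighbors in $T$, and the free pebbles can count them. Thus $H[T]$ is regular. It has an independent set containing more than half of its vertices, so it has no edges. Hence $T=I$.

For $v\in I$, split $I-v$ by types over $(y,v)$. A deficient part has at least $k-2$ vertices. Suppose that there is a second part, which must be a singleton $\{\pi(v)\}$. All vertices of $I$ have the same type over $y$, and uniqueness can be checked with four pebbles. So the type of $(y,v,\pi(v))$ defines a function $\pi$ on $I$ and on $T'$. On $I$ it is onto, and hence a permutation without fixed points. Choose $v,v'$ with $v,\pi(v),v',\pi(v')$ distinct, and pebble $y,v,v'$. The other $k-4$ vertices of $I$ form a set that is deficient for $k-3$ rounds, which is impossible. So all ordered pairs in $I$ have the same type over $y$.

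Let $u\notin I\cup\{y\}$ have $d$ neighbors in $I$. Pebbling $u$ leaves a deficient part of $I$ for $k-2$ rounds, so $d\ge k-2$ or $d\le2$. Counting neighbors or non-neighbors shows that $d$ is determined by the type of $u$ over $y$. Hence, if $d=k-1$ occurs, every vertex of $I$ is the only non-neighbor in $I$ of some vertex. Together with $y$, these vertices give (A). If $d=2$ occurs, every pair in $I$ is the set of neighbors in $I$ of some vertex, which gives (B). If $d=k-2$ occurs, the same holds for the complements of pairs. Then (B) follows from a perfect matching in the regular bipartite graph that joins pairs to disjoint pairs. In the remaining case we have (C).
\end{proof}

In case (C), a neighbor of $v\in I$ is \emph{private} if it has no other neighbor in $I$. If one vertex of $I$ has a private neighbor, then all of them do.

\section{Exact values for sparkler graphs}\label{s:spa}

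\begin{theorem}\label{thm:spa}
The equalities \eqref{eq:spa} hold for all $q\ge3$ and $p\ge1$.
\end{theorem}

For stars, this is \cite[Theorem 5.1]{VZ}. Let $p\ge2$, and let $k=\max(p,s+1,s+a-1)$. We have to prove that $W'(F)=k$ and $D'(F)=k+1$.

\subsection{The lower bounds}

The constructions are those of \cite{VZ}.

The clique $K_{p+1}$ with many pendant vertices at one vertex contains $F$, and it ceases to do so when another clique vertex is deleted. Lemma \ref{lem:twin} gives $W'(F)\ge p$ and $D'(F)\ge p+1$.

On long subdivisions of $K_{1,s+1}$ and $K_{1,s}$, Duplicator survives $s+1$ rounds, and survives forever with $s$ pebbles \cite[proof of Theorem 5.1]{VZ}. Only the first graph contains $F$. So $W'(F)\ge s+1$ and $D'(F)\ge s+2$.

For $p\ge4$, take $K_{a,s+a-1}$. To one vertex of the class of size $a$, attach many pendant vertices and a path of length $p-2a+2$. By \cite[Section 3.1]{VZ}, this graph contains $F$, and it ceases to do so when one of the $s+a-1$ twins is deleted. Lemma \ref{lem:twin}, with $w$ pendant, gives $W'(F)\ge s+a-1$ and $D'(F)\ge s+a$.

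\subsection{The upper bounds}

We treat the two assumptions $D'(F)>k+1$ and $W'(F)>k$ together, calling them the \emph{depth case} and the \emph{width case}. In the depth case, Lemma \ref{lem:depth} applies with $d=k+1$, and $k$ rounds remain after $x$ and $y$ are pebbled. In the width case, each of (A) and (B) gives a cycle of length $2k>p$ in a component with a vertex of degree at least $k>s$. This contradicts Lemma \ref{lem:z}, so (C) holds.

In both cases we have a root $y$ and an independent $k$-set $I\subseteq N(y)$. By Lemma \ref{lem:z}, $k=s+a-1$, and so $a\ge2$. Let $y=y_0,y_1,\dots,y_p$ be a tail, and let $Y$ be the set of neighbors of $y$ off it. Then $y\not\sim y_p$, and $I$ consists of $Y$ and one vertex from each pair $\{y_{2i-1},y_{2i}\}$, $1\le i\le a$. Also
\[
|Y|=k-a\ge p-a,
\]
so $|Y|\ge2$, and $|Y|\ge3$ if $p$ is odd.

\begin{lemma}\label{lem:notwins}
No root has $k$ neighbors with equal neighborhoods.
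\end{lemma}

\begin{proof}
Such neighbors would form a set $I$ as above. Take the predecessors of its $a$ vertices on the tail and the successor of the last one. These $a+1$ vertices are adjacent to all of $I$. This gives a cycle of length $2a+2>p$.
\end{proof}

If $y\sim y_{2a}$, then $p=2a+1$, and we let $Z$ be the cycle $y_0\dots y_{2a}$. Otherwise $y_1,y_3,\dots,y_{2a-1}\in I$, and we let $Z$ be the cycle $y_0\dots y_{2a-1}$. Call a vertex of $Z$ \emph{high} if it is adjacent to all but at most one vertex of $Y$.

In the depth case we use the following fact.
\begin{itemize}
\item[(P)] Let $j\in\{1,2\}$. If $A\subseteq N(y)$ omits at least $j$ vertices of $Y\cup\{y_1,\dots,y_{p-1}\}$ and is deficient for $k-j$ rounds, then $A$ contains an independent $(k-j)$-set.
\end{itemize}
Indeed, $|A|\le|Y|+p-1-j\le2(k-j)-1$, so Lemma \ref{lem:count} applies. If it gave a clique, then $N(x)$, and hence $N(y)$, would contain a $(k-1)$-clique. But cliques in $N(y)$ have at most $p-a\le k-2$ vertices.

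In particular, pebble a vertex $u\in Z-y$. If $N(y)\cap N(u)$ is deficient, then $u$ is high by (P). Otherwise $N(y)\cap\overline N(u)$ is deficient. It omits the pair containing $u$, so by (P) it contains $Y$. Thus, in the depth case, \emph{a vertex of $Z$ that is not high has no neighbor in $Y$}.

\begin{lemma}\label{lem:high}
If $y\not\sim y_{2a}$, then $y_0,y_2,\dots,y_{2a-2}$ are high. If $y\sim y_{2a}$, then one of $y_i$ and $y_j$ is high whenever $i$ is even, $j$ is odd, and $i+3\le j<2a$.
\end{lemma}

\begin{proof}
In the width case, a vertex with both of its neighbors on $Z$ in $I$ is high by (C). Along the tail, $I$ first takes odd-indexed and then even-indexed vertices, and both claims follow.

Consider the depth case. If $y\not\sim y_{2a}$ and $0<i<a$, then $N(y)\cap\overline N(y_{2i})$ has independence number at most $|Y|+a-2=k-2$. By (P) it is not deficient, so $y_{2i}$ is high. If $y\sim y_{2a}$ and neither $y_i$ nor $y_j$ is high, pebble both. Deleting them and their path neighbors from $y_1\dots y_{2a}$ leaves paths of even order with $2a-6$ vertices in total. So the part of $N(y)$ containing $Y$ has independence number at most $k-3$. Each other part has independence number at most $a\le k-3$. This contradicts (P).
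\end{proof}

\begin{lemma}\label{lem:g}
The number $p$ is odd, and there is a high vertex $g$ such that every $w\in Y\cap N(g)$ has all its neighbors on $Z$. If $a=2$, we can take $g=y$.
\end{lemma}

\begin{proof}
Let $z$ be as in Lemma \ref{lem:z}. Walking from $z$ to $Z$ and then around $Z$ shows that $z$ is at distance at most $p-|Z|$ from $Z$.

\Case1{$y\not\sim y_{2a}$.} Either $z=y_j\in Z$, or $p$ is odd and $z\notin Z$ is adjacent to some $y_j\in Z$. If $z=y_{2a}$, choose $j=2a-1$. For even $j$, the path $y_j\dots y_0y_{j+1}\dots y_p$ yields a path of length $p$ from $z$. So $j$ is odd. Walk from $y_j$ around $Z$ to a neighbor $g$ of $y_j$ on $Z$, choosing $g=y$ if possible. This $g$ is high, so we can continue to a vertex $w\in Y\cap N(g)$ other than $z$. The resulting path has length $2a$. Hence $p$ is odd, $z=y_j$, and no such $w$ has a neighbor off $Z$.

\Case2{$y\sim y_{2a}$.} Now $|Z|=p$ and $z\in Z-y$. The two neighbors of $z$ along $Z$ have no neighbors off $Z$, so they are not high. Let $i<2a$ be the first even index with $y_i$ not high, or $i=2a$ if there is none. By Lemma \ref{lem:high}, the vertices $y_0,y_2,\dots,y_{i-2}$ and $y_{i+3},y_{i+5},\dots,y_{2a-1}$ are high. Hence $z$ is at distance 2 along $Z$ from a high vertex $g$, and $g=y$ works if $a=2$. The longer arc from $z$ to $g$ has length $p-2$, and it cannot be prolonged by two edges.
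\end{proof}

\paragraph{\it The width case.}
Take $w\in Y\cap N(g)$. Its neighbors lie in $Z\setminus I$, and each of them also has a neighbor in $I\cap Z$. So $w$ has no private neighbor, and therefore no vertex of $I$ has one. Thus all vertices of $I$ have the same neighborhood, contrary to Lemma \ref{lem:notwins}.

\paragraph{\it The depth case.}
Let $C$ be the set of high vertices. Then $|C|\le a$. For $|Z|=2a$ this holds because $C\cap I=\emptyset$. For $|Z|=p$ it holds because two consecutive high vertices have a common neighbor in $Y$, which would give a cycle longer than $p$. Since $|Y|\ge a+1$, two vertices $w_1,w_2\in Y$ are adjacent to all of $C$. By Lemma \ref{lem:g}, $N(w_1)=N(w_2)=C$. Put
\[
M_1=\{v\in N(y):N(v)\subseteq C\},\qquad M_2=\{v\in N(y):N(v)=C\}.
\]
Both sets are disjoint from $C$. We have $M_1\supseteq Y\cap N(g)$, so $|M_1|\ge3$.

Let $M\in\{M_1,M_2\}$ have at least three vertices, and pebble any $w\in M_2$. Split $N(y)-w$ into $M-w$, $N(y)\cap C$, and the rest. These parts are definable from $y$ and $w$ with one quantifier, so Duplicator respects them for $k-2$ rounds. The second part has fewer than $k-2$ vertices. An independent subset of the third part can be extended by $M$, so it has at most $k-3$ vertices. By (P),
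\begin{equation}\label{eq:M}
M-w\text{ is deficient for $k-2$ rounds; in particular, }|M|\ge k-1.
\end{equation}

Let $u\in C-y$. The set $N(y)\cap\overline N(u)$ has independence number at most $a+1<k-1$. By (P), $N(y)\cap N(u)$ contains an independent $(k-1)$-set $J$. It contains $w_1$ or $w_2$, so it avoids $C$, and hence $J\cup M_1$ is independent. Therefore $u$ is adjacent to all but at most one vertex of $M_1$. It follows that $|M_2|\ge(k-1)-(a-1)\ge3$.

Thus \eqref{eq:M} applies to $M_2$. As $k-1>|Y|$, we can take $w\in M_2$ on the tail. Let $w'\sim x$ be the reply to $w$. By \eqref{eq:M}, at least $k-1$ other vertices of $G$ have the same neighborhood as $w'$. Since Spoiler could pebble the rest of the tail, $w'$ lies on a path of length $p$ starting at $x$.

Now let Spoiler begin a new play with $w'$, and let $v$ be the reply. He can pebble the other $p\le k$ vertices of that path, so $v$ is adjacent to a root. He can instead pebble $k-1$ twins of $w'$ with one round to spare, so $k-1$ other vertices have the same neighborhood as $v$. This contradicts Lemma \ref{lem:notwins} and proves Theorem \ref{thm:spa}.

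\section{Exact values for the other patterns}\label{s:other}

\begin{theorem}\label{thm:other}
Let $F$ be a connected graph with $\ell\ge4$ vertices that is not a sparkler.

\textbf{1.} $W'(F)=\ell-c(F)$ if $F$ is exceptional, and $W'(F)=\ell-c(F)-1$ otherwise.

\textbf{2.} $D'(F)=\ell-c(F)$ if $F$ is not critical. If $F$ is critical, then $\ell-c(F)\le D'(F)\le\ell-c(F)+1$.
\end{theorem}

Paths have $c=1$ and are covered by \cite[Theorem 5.2]{VZ}, so let $F$ be ordinary. Lemma \ref{lem:clique} gives $D'(F)\ge\ell-c$ and $W'(F)\ge\ell-c-1$. If $c\ge1$ and $D'(F)>d\ge\ell-c$, then Lemma \ref{lem:depth} and \eqref{eq:ind} give $d\le\ell-\tau(F)$. With Lemma \ref{lem:str} and the trivial bound $D'(F)\le\ell$, this proves Part 2. The rest of the section proves Part 1.

\subsection{The lower bound for exceptional patterns}

These patterns are not critical, so $W'(F)\le D'(F)=\ell-c$. Put $n=\ell-c$. We construct arbitrarily large connected graphs $X_n$ and $X_{n-1}$ from $n$ and $n-1$ identical blocks, such that all permutations of the blocks are automorphisms. Duplicator survives forever with $n-1$ pebbles by matching the occupied blocks. It remains to ensure that only $X_n$ contains $F$.

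Suppose that $F$ comes from a plain graph of kind (i). A block is a vertex of a clique with a tree attached to it. The tree is a large star centered at that vertex if $F$ has exactly one pendant vertex, and a long path otherwise. Clearly $X_n$ contains $F$. In any copy of $F$, the vertices outside the clique are pendant in the first case, and lie on disjoint pendant paths in the second. There are at most $c$ of them, so $X_{n-1}$ is $F$-free.

Suppose that $F$ comes from a plain graph of kind (ii) and $c\ge1$. Then $F$ has an edge in two triangles whose ends together have $n-1$ other neighbors. Block $i$ consists of an edge $u_iu_i'$ and a vertex $v_i$ with a long path attached. Join $u_i$ and $u_i'$ to every $v_j$ with $j\ne i$. Then $X_n$ contains $F$. In $X_{n-1}$, only the edges $u_iu_i'$ lie in two triangles, and their ends have just $n-2$ other neighbors.

\subsection{The upper bound for non-critical patterns}

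Let $F$ be neither exceptional nor critical, let $k=\ell-c-1$, and suppose that $W'(F)>k$. Note that $k\ge c+2$. By Lemma \ref{lem:abc}, (A) holds. We show that $H$ contains $F$.

Take the copy $F'$ for the root $y=u_k$, and identify its vertices with those of $F$. Let $I_0=\{v_1,\dots,v_{k-1}\}$. The vertex cover $U=V(F')\setminus I_0$ has $c+2-r$ vertices. As $\tau(F)>c$, we have $r=1$, and $U$ is a minimum cover. Hence $v_k\notin V(F')$, for otherwise $U-v_k$ would be a cover. It is enough to vacate a vertex of $I_0$ while keeping $x$ at $y$. If $c\ge2$, exactly one of $f_1,f_2$ is in $I_0$.

\Case1{$c\ge2$ and $f_3\in I_0$.} Then $f_1\in I_0$. The set $U-f_2$ has $c\le k-2$ vertices, among them $u_k$. So some $u_i\notin U-f_2$ is adjacent to $f_3$. Move $f_2,f_1$ to $u_i,v_k$.

\Case2{$c\ge3$ and $f_3\in U$.} Minimality of $U$ gives $f_4\in I_0$. At least three of the $u_i$ with $i<k$ are outside $U\setminus\{f_1,f_2,f_3\}$. Move $f_3,f_2,f_1$ to $u_i,v_k,u_j$ for two of them, with $u_i\sim f_4$.

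\Case3{$c=1$, or $c=2$ and $f_3\in U$.} Let $F_0=F$ if $c=1$, and $F_0=F-f_1$ if $c=2$. This graph has $k+2$ vertices and a vertex cover of size two, and it is not plain. So it has exactly two supports, $x$ and $x^*$, and they cover all its edges.

If $x\not\sim x^*$, put them at $u_k$ and some $u_i$. Put a pendant neighbor of $x$ at $v_i$, a pendant neighbor of $x^*$ at $v_k$, and the other vertices of $F_0$ at the other $v_j$. If $c=2$, then $k\ge4$, and an unused $u_j$ can host $f_1$.

If $x\sim x^*$ and they have no common neighbor, then $F$ is a tree with independence number $k$. Its degrees are at most $k$. At most one vertex has degree $k$, and that vertex is a support. Lemma \ref{lem:crown} applies.

Otherwise $x\sim x^*$ and they have exactly one common neighbor. In $F'$, this triangle is $u_kv_ju$ for some $j<k$ and some $u$. If $u=u_i$ for some $i$, use the first embedding above. If not, $u$ is outside the crown. Put $x$, $x^*$, and their common neighbor at $u_k$, $v_j$, and $u$. Each support has at most $k-2$ pendant neighbors in $F_0$, and we put these at crown vertices with indices other than $j$ and $k$. If $c=2$, then $u_j$ or $v_k$ can host $f_1$.

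\subsection{The upper bound for critical patterns}

We use the notation of Lemma \ref{lem:str}. Here
\[
k=\ell-c-1=m-c-2+s_1+s_2\ge2c-1\ge5.
\]
Suppose that $W'(F)>k$. We find $F$ in $H$ in each case of Lemma \ref{lem:abc}.

\paragraph{\it Case (A).}
All degrees in $F$ are at most $s_1+s_2<k$. The color classes have at most $k+1$ vertices, and a class of that size is the larger one, so it contains a pendant vertex. Lemma \ref{lem:crown} applies.

\paragraph{\it Case (B).}
Put $f_{m-1},f_{m-3},\dots$ in $I$, which uses $c$ vertices, and put the path vertices between them at the corresponding $u_{vv'}$. If $m$ is odd, put $f_1$ at $y$. If $x_2$ falls outside $I$, put it at $y$ instead, and put its $s_2\le k-c$ pendant neighbors in $I$. Then $x_1$ still has $k-2\ge s_1$ free neighbors $u_{vv'}$. If both hubs are in $I$, then $c\ge4$ or $m$ is odd, so $k\ge s_1+s_2+2$. Each hub has $k-2$ neighbors $u_{vv'}$ not shared with the other hub, and this exceeds or equals its degree in $F$.

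\paragraph{\it Case (C).}
Let $C$ be the set of vertices adjacent to all of $I$, and let $O=V(H)\setminus(C\cup I)$. The copy $F'$ lacks one vertex of $F$, and $U=V(F')\setminus I$ is a minimum vertex cover. Both hubs are in $C$, since each is $y$ or has two neighbors in $I$. If $m$ is odd, then $U\subseteq C$. If $m$ is even, then for some $i$ with $0\le i<c$,
\[
U=\{f_2,f_4,\dots,f_{2i}\}\cup\{f_{2i+1},f_{2i+3},\dots,f_{2c-1}\}.
\]
Only $f_{2i}$ and $f_{2i+1}$ can lie outside $C$, and then they are private neighbors.

\Case1{$|U\setminus C|=2$.} Then $|C|\ge c-2$. Two vertices of $I$ are joined by a \emph{link}, that is, a path of length 3 through private neighbors of its ends. By (C), any two vertices of $I$ are joined by a link. If $i\ge3$, move $f_2,f_1$ to the inner vertices of a link from $f_3$ to $f_1$. This vacates a neighbor of $y$, and we are done.

Let $i\le2$. Since $f_h\in U\cap C$ and $h\ge4$, the index $h$ is odd. Suppose that some private neighbor lies on links to two different vertices. Then a path of length 3 starts in $I$ and continues in $O$. Put $f_4,f_3,f_2,f_1$ on it, put $f_5,f_7,\dots,f_{2c-1}$ in $C$, and put the rest in $I$. Otherwise every vertex of $I$ has at least $k-1$ private neighbors. Put $f_3,f_5,\dots,f_{2c-1}$ in $I$ and $f_4,\dots,f_{2c-2}$ in $C$. Put $f_2,f_1$ inside a link from $f_3$ to an unused vertex of $I$, and put the pendant neighbors of the hubs at private neighbors.

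\smallskip
In the remaining cases $|C|\ge c-1$. If equality holds, then $m$ is even and every vertex of $I$ has a private neighbor.

\Case2{Some $v\in I$ has infinite degree.} Put $f_{m-1},f_{m-2},\dots,f_1$ alternately in $I$ and $C$. If $x_2$ falls in $C$, let $x_1=v$ and put the pendant neighbors of $x_2$ in $I$. Otherwise put a hub with at least three pendant neighbors at $v$. The other hub has the same type as $v$, so its degree is at least $k-1$. It has at least $k-1-c\ge s_1+s_2-3$ unused neighbors, which is enough.

\smallskip
Now $C$ is finite. Consider an outlet of $C\cup I$. It shows that either
\begin{itemize}
\item[($\alpha$)] some $g\in C$ has a neighbor $g'\in O$, or
\item[($\beta$)] an outlet of positive length starts at some $w_0\in I$.
\end{itemize}

\Case3{The hubs are at even distance.} Their color class $A$ has $c$ vertices, and the other class has $k+1$. We put $A$ in $C$ and the other class in $I$, with the following changes, each of which keeps a vertex of the latter class out of $I$.

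Under ($\alpha$), put $x_1$ at $g$ and one of its pendant neighbors at $g'$. If $|C|=c-1$, then $f_1\in A$, and we put it at a private neighbor other than $g'$, choosing the place of $f_2$ accordingly. Under ($\beta$) with an outlet of length 1, put $f_{m-2},x_1$ at $w_0,w_1$, and the pendant neighbors of $x_1$ in $O$. Under ($\beta$) with a longer outlet, a path of length 3 starts at $w_0$ and continues in $O$. It hosts $f_3,f_2,f_1$ if $m$ is odd, and $f_4,\dots,f_1$ if $m$ is even. Under ($\beta$), at most $c-1$ vertices are left for $C$.

\Case4{The hubs are at odd distance.} Then $m$ and $h$ are even, and $2i\ge h$. Write the edge $f_{2i}f_{2i+1}$ of $F'$ as $e_1e_2$ with $e_1\in C$. If $c=3$, its ends are the hubs, so $e_2\in C$ too. If $c>3$, then $f_{h+1}$ has degree 2 in $F$.

Re-embed $F$ with $f_h,f_{h+1}$ at $e_1,e_2$, and with $f_{h+2}$ at a neighbor of $e_2$ in $I$. Put $f_2,f_4,\dots,f_{h-2}$ and $f_{h+3},f_{h+5},\dots,f_{2c-1}$ at other vertices of $C$. The remaining vertices fit in $I$ as soon as one of them is placed elsewhere.

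Suppose that ($\alpha$) holds with $g'\ne e_2$. Exchanging $e_1$ and $e_2$ if $g=e_2$, we can arrange that $g$ hosts $f_h$ or $f_2$, and put a pendant vertex at $g'$. Such a $g'$ exists whenever $e_2\in O$, because by (C) every vertex of $I$ then has a private neighbor adjacent to a vertex of $C$. So we are left with $e_2\in C$ and ($\beta$). Then put $f_3,f_2,f_1$ on a path that starts at $w_0$ and continues in $O$.

\smallskip
This completes the proof of Theorem \ref{thm:other}.

\section{General bounds}\label{s:gen}

\begin{theorem}\label{thm:min}
For every $\ell\ge8$, the minimum of $D'(F)$ over connected $\ell$-vertex graphs is $\fl{2\ell/3}$, and the minimum of $W'(F)$ is $\fl{2\ell/3}-1$.
\end{theorem}

\begin{proof}
For non-sparklers, the lower bounds follow from Theorem \ref{thm:other} and $c\le\ell/3$. For sparklers, \eqref{eq:spa} gives
\[
3D'(S_{q,p})\ge(p+1)+2\left(q-1+\fl{p/2}\right)\ge2\ell-2,
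\]
so $D'(S_{q,p})\ge\fl{2\ell/3}$. Now take $p=\fl{2\ell/3}-1$ and $q=\lceil\ell/3\rceil+1$. Checking the three residues of $\ell$ modulo 3 shows that the maximum in \eqref{eq:spa} equals $p+1$ for $\ell\ge8$.
\end{proof}

\begin{theorem}\label{thm:gap}
Every connected $F$ with $\ell\ge4$ vertices satisfies $D'(F)\le W'(F)+2$, and equality is possible only for critical $F$. For each $\ell\ge14$, some tree has $D'(F)=\ell-3$ and $W'(F)=\ell-5$.
\end{theorem}

\begin{proof}
The first claim follows from Theorems \ref{thm:spa} and \ref{thm:other}. For the second, take the path $f_1\dots f_7$. Attach three pendant vertices to $f_5$ and $\ell-10\ge4$ pendant vertices to $f_7$. This tree $F$ has $c(F)=\tau(F)=4$. With $k=\ell-5$, Theorem \ref{thm:other} gives $W'(F)=k$ and $D'(F)\le k+2$. We show that $D'(F)>k+1$.

Let $X_n$ be $K_{3,n}$, with classes $C$ and $I$ of sizes 3 and $n$, extended as follows. One vertex $w\in I$ gets many pendant neighbors and a pendant path $wbb'$. Every other vertex of $I$ gets one pendant neighbor, and the two form a \emph{block}. Let $G=X_{k+1}$ and $H=X_k$.

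The graph $G$ contains $F$, with $f_3,f_5,f_7$ in $C$, $f_1$ at a pendant vertex, and the other $k+1$ vertices in $I$. In a copy of $F$ in the bipartite graph $H$, the hubs $f_5,f_7$ would both be in $C$ or both in $I$. In the first case, $f_2$ and all neighbors of the hubs would be in $I$, but there are $k+1$ of them. In the second case, one hub is not $w$. Then $C$ would contain two of its pendant neighbors as well as $f_4$ and $f_6$. So $H$ is $F$-free.

In the $(k+1)$-round game, Duplicator copies Spoiler's moves, matching blocks, until he enters a $k$-th block of $G$.

Suppose that this happens in round $k+1$. Then at most one earlier pebble is outside the blocks. If Spoiler's vertex has a pebbled neighbor, this neighbor is in $C$, and Duplicator answers $w$. Otherwise she answers $b'$ or a pendant neighbor of $w$, one of which is unpebbled and has no pebbled neighbor.

Suppose that it happens in round $k$. She answers $w$ if Spoiler's vertex is in $I$, and a pendant neighbor of $w$ otherwise. The pebbled vertices are now pairwise non-adjacent. In both graphs, the sets of pebbled neighbors of the unpebbled vertices are exactly the empty set, all singletons, and the set of pebbled vertices of $I$. So she survives the last round as well.
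\end{proof}

\section{Further questions}\label{s:concl}

The only values left undetermined here are the depths of critical caterpillars. Which of them have $D'(F)=\ell-c(F)+1$? By Theorem \ref{thm:other}, these are exactly the patterns for which the gap in Theorem \ref{thm:gap} equals 2.

Our upper bounds use only the fact that the components of the host are large. For 2-connected hosts, the pendant trees in the lower bounds are no longer available. Does the difference between depth and width stay bounded there too?

\end{document}
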